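\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Qone}{\mathcal{Q}^{\rm 1D}}
\newcommand{\Htwo}{H^{\rm 2D}_{\eps}}
\newcommand{\Hone}{H^{\rm 1D}}
\newcommand{\ltwo}{\lambda^{\rm 2D}}
\newcommand{\lone}{\lambda^{\rm 1D}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Confined anyons and the Tonks-Girardeau gas: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rougerie and Yang proved that 2D anyons with statistics parameter $\alpha\in\,]0,2[$ become impenetrable 1D bosons when a trap squeezes them onto a line. We give a short proof of their theorem, for all particle numbers, all eigenvalues and all eigenfunctions. Once the particles are ordered along the wave-guide, their statistics is a linear boundary condition that does not depend on the width of the guide. A state frozen in the transverse ground mode can satisfy it only by vanishing when particles meet. No Hardy inequality and no cut-off around collisions is needed. As a complement, we show that the error in the energies is at most proportional to the width.
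\end{abstract}

\maketitle

The exchange of two identical particles in a plane may multiply their wave-function by an arbitrary phase $e^{\im\pi\alpha}$~\cite{LeiMyr,GolMenSha,Wil}. Such anyons occur as excitations of fractional quantum Hall liquids~\cite{AroSchWil}, and there are proposals to emulate them with cold atoms~\cite{ValWesOhb}. In both settings one may ask what is left of $\alpha$ when the motion is restricted to a narrow channel.

Early discussions of this question include~\cite{HanLeiMyr,Sen}. Sen~\cite{Sen} conjectured that the effective model is a Lieb-Liniger gas~\cite{LieLin} with a coupling inversely proportional to the width. For $\alpha\neq0$, the limit of zero width should then be the Tonks-Girardeau gas~\cite{Gir}. Rougerie and Yang stated this limit as a theorem in~\cite{RouYan1} and proved it in~\cite{RouYan2}. We know of no other proof. The hard part of theirs is to show that the limiting functions vanish at particle encounters. For this they derive a many-anyon Hardy inequality from a two-anyon Hardy inequality~\cite{LunSol1}, a three-particle one~\cite{HofLapTid} and the diamagnetic inequality~\cite{LunSol2}. They estimate the wave-functions on the collision hyperplanes, and remove two auxiliary cut-offs that keep particles apart.

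\bigskip

In this note all of these steps are replaced by one identity, the boundary condition~\eqref{eq:bc} below. It passes to weak limits, and for a limiting 1D function $\psi$ it reads $\psi=e^{\im\pi\alpha}\psi$ at collisions. Apart from elementary spectral theory, we use only Rellich's theorem and the trace theorem.

Several ingredients are borrowed. The phase~\eqref{eq:S}, the transverse rescaling and the trial states for the upper bound come from~\cite{RouYan1,RouYan2}. Encoding statistics by identifications on a reduced configuration space goes back to Leinaas and Myrheim~\cite{LeiMyr}. Condition~\eqref{eq:bc} is a rigorous version of the gauge used formally by Sen~\cite{Sen}, whose vector potential is proportional to $\delta(x_j-x_l)\,\mathrm{sgn}(y_j-y_l)$. The passage to the limit follows the usual pattern for large-coupling limits of quadratic forms~\cite{Sim}, and we give it in full. Our contribution is the observation that keeping this boundary condition, instead of cutting out the collision hyperplanes, gives the hard-core constraint with no estimate near collisions.

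\section{Models and main result}

Fix $N\geq2$ and $\alpha\in\,]0,2[$. We write $\bx_j=(x_j,y_j)$, $X=(x_1,\ldots,x_N)$, $Y=(y_1,\ldots,y_N)$ and $(x,y)^\perp=(-y,x)$. The anyon Hamiltonian acts on the bosonic space $L^2_{\rm sym}(\R^{2N})$ as
\begin{equation}\label{eq:H2D}
\Htwo=\sum_{j=1}^N\left(D_j^2+x_j^2+\frac{y_j^2}{\eps^2}\right),\qquad
D_j=-\im\nabla_{\bx_j}+\alpha\bA_j,\qquad
\bA_j=\sum_{l\neq j}\frac{(\bx_j-\bx_l)^\perp}{|\bx_j-\bx_l|^2}.
\end{equation}
As in~\cite{RouYan1,RouYan2}, we take the Friedrichs extension from the space $\cC$ of smooth symmetric functions whose support is compact and avoids the sets $\{\bx_j=\bx_l\}$, $j\neq l$. The transverse oscillator $-\partial_y^2+y^2/\eps^2$ has ground state energy $e_\eps=1/\eps$ and ground state $u_\eps(y)=(\pi\eps)^{-1/4}e^{-y^2/(2\eps)}$. We put $U_\eps(Y)=\prod_ju_\eps(y_j)$.

The Tonks-Girardeau Hamiltonian $\Hone$ is the Friedrichs extension of $-\Delta_X+|X|^2$ from the smooth symmetric functions on $\R^N$ whose support is compact and avoids the hyperplanes $\{x_j=x_l\}$. Both operators have discrete spectrum, as will be seen below. Their eigenvalues, in increasing order and repeated according to multiplicity, are denoted $\ltwo_k$ and $\lone_k$, $k\geq1$. Eigenbases are always orthonormal and labeled in the same order.

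\begin{theorem}[\textbf{The Tonks-Girardeau limit}~\cite{RouYan1,RouYan2}]\label{thm:main}\mbox{}\\
For every $k\geq1$, as $\eps\to0$,
\begin{equation}\label{eq:ener}
\ltwo_k=Ne_\eps+\lone_k+o(1).
\end{equation}
For each $\eps$, let $(\Psi^\eps_k)_k$ be any eigenbasis of $\Htwo$. There are eigenbases $(\psi^\eps_k)_k$ of $\Hone$ such that, for every $k$,
\begin{equation}\label{eq:func}
\int_{\R^{2N}}\left|\Psi^\eps_k(X,Y)-\psi^\eps_k(X)\,U_\eps(Y)\right|^2\underset{\eps\to0}{\longrightarrow}0.
\end{equation}
Every sequence $\eps\to0$ has a subsequence along which~\eqref{eq:func} holds with a single eigenbasis $(\psi_k)_k$ of $\Hone$, independent of $\eps$.
\end{theorem}

Since $\Hone$ has degenerate levels, its eigenbasis has to be matched to the 2D one. The last sentence of the theorem is how this is made precise in~\cite[Theorem~1.2]{RouYan2}.

\section{A case for ordering the particles}

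Two particles show the mechanism. If we label them so that $x_1<x_2$, their relative position $(x,y)$ lies in the half-plane $x>0$, where the vector potential is a gradient and can be removed. The boundary points $(0,y)$ and $(0,-y)$ are the same configuration, and they are joined by half a turn around the origin. Hence the wave-function obeys $f(0,y)=e^{\im\pi\alpha}f(0,-y)$ for $y>0$. Dilating $y$ does not affect this relation, and a function that is even in $y$ can obey it only if $f(0,y)=0$.

For general $N$, let
$$
W=\{X\in\R^N:\ x_1<\cdots<x_N\},\qquad \Omega=W\times\R^N.
$$
Up to a set of surface measure zero, $\partial W$ is the union of the faces
$$
F_j=\{x_1<\cdots<x_j=x_{j+1}<\cdots<x_N\},\qquad 1\leq j\leq N-1.
$$
We include a factor $N!$ in all integrals over $W$, $\Omega$ and their boundaries. Restriction then identifies $L^2_{\rm sym}(\R^N)$ with $L^2(W)$, and $L^2_{\rm sym}(\R^{2N})$ with $L^2(\Omega)$. The quadratic form of $\Hone$ and its domain become
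$$
\cE[\psi]=\int_W\left(|\nabla\psi|^2+|X|^2|\psi|^2\right),\qquad
\Qone=\{\psi\in H^1_0(W):\ |X|\psi\in L^2(W)\}.
$$
We also write $\cE$ for this integral when $\psi$ does not vanish on $\partial W$. Round brackets, as in $\cE(\chi,\psi)$, denote the associated sesquilinear forms, antilinear in the first argument.

On $\Omega$ we use the Hilbert space $\Sigma$ with squared norm $\int_\Omega\left(|\nabla f|^2+(1+|X|^2+|Y|^2)|f|^2\right)$, and the forms
$$
a[f]=\int_\Omega\left(|\nabla_Xf|^2+|X|^2|f|^2\right),\qquad
b[f]=\int_\Omega\left(|\nabla_Yf|^2+(|Y|^2-N)|f|^2\right),\qquad
q_\eps=a+\frac{b}{\eps}.
$$
Let $J:L^2(W)\to L^2(\Omega)$ be the isometry $(J\psi)(X,Y)=\psi(X)U_1(Y)$. The operator $-\Delta_Y+|Y|^2-N$ on $L^2(\R^N)$ has a kernel spanned by $U_1$, and its next eigenvalue is $2$. Thus, for $f\in\Sigma$ and $\chi\in\Qone$,
\begin{equation}\label{eq:gap}
b[f]\geq2\norm{f-JJ^*f}^2,\qquad q_\eps(J\chi,f)=a(J\chi,f)=\cE(\chi,J^*f).
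\end{equation}
In particular, all terms are non-negative in
\begin{equation}\label{eq:norm}
\norm{f}_\Sigma^2=a[f]+b[f]+(N+1)\norm{f}^2.
\end{equation}

The sets $W$ and $\Omega$ are open convex cones, so each is the region above a Lipschitz graph. We need two textbook facts about such sets, see e.g.~\cite{Leo}.

\medskip

\noindent$\bullet$ \emph{Compactness.} The embedding $\Sigma\subset L^2(\Omega)$ is compact. Indeed, Rellich's theorem applies on the intersection of $\Omega$ with the centered ball of radius $R$, and the mass of $f$ outside this ball is at most $R^{-2}\norm{f}_\Sigma^2$. Likewise $\Qone\subset L^2(W)$ is compact, so $\Hone$ has discrete spectrum.

\medskip

\noindent$\bullet$ \emph{Traces.} For $G=W$ or $G=\Omega$, restriction to the boundary extends from continuous functions to a bounded map $H^1(G)\to L^2(\partial G)$, whose kernel is $H^1_0(G)$.

\medskip

We now remove the vector potential and rescale, by means of the unitary map $T_\eps:L^2_{\rm sym}(\R^{2N})\to L^2(\Omega)$ given by
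\begin{equation}\label{eq:S}
(T_\eps\Psi)(X,Y)=\eps^{N/4}\left(e^{\im\alpha S}\Psi\right)(X,\sqrt\eps\,Y),\qquad
S(X,Y)=\sum_{j<l}\arctan\frac{y_l-y_j}{x_l-x_j}.
\end{equation}
Let $\tau_jY$ be the vector $Y$ with $y_j$ and $y_{j+1}$ swapped.

\begin{lemma}[\textbf{Statistics as a boundary condition}]\label{lem:bc}\mbox{}\\
The quadratic form of $K_\eps=T_\eps(\Htwo-Ne_\eps)T_\eps^{-1}$ is $q_\eps$, on a closed subspace $\cQ_\eps$ of $\Sigma$ that contains $J\Qone$. For $1\leq j\leq N-1$, the trace of every $f\in\cQ_\eps$ satisfies
\begin{equation}\label{eq:bc}
f(X,Y)=e^{\im\pi\alpha}f(X,\tau_jY)\qquad\mbox{for a.e. }X\in F_j\mbox{ and }Y\mbox{ with }y_j<y_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi\in\cC$ and $f=T_\eps\Psi$. On $\Omega$ the function $S$ is smooth and $\nabla_{\bx_j}S=\bA_j$, so that
$$
e^{\im\alpha S}D_j\Psi=-\im\nabla_{\bx_j}\left(e^{\im\alpha S}\Psi\right).
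$$
The energy density of $\Psi$ is symmetric, and may therefore be integrated over $\Omega$ only. Rescaling $Y$ gives
$$
\langle\Psi,(\Htwo-Ne_\eps)\Psi\rangle=q_\eps[f].
$$
At fixed $\eps$, the form norm is equivalent to $\norm{f}_\Sigma$ by~\eqref{eq:norm}. Hence the form of $K_\eps$ is $q_\eps$, on the closure $\cQ_\eps$ of $T_\eps\cC$ in $\Sigma$.

Since $S$ is smooth on $\Omega$, we have $C_c^\infty(\Omega)\subset T_\eps\cC$. Truncating $U_1$ shows that $J\chi\in\cQ_\eps$ for $\chi\in C_c^\infty(W)$, and then by density for all $\chi\in\Qone$.

The trace is continuous, so it suffices to check~\eqref{eq:bc} for $f=T_\eps\Psi$ with $\Psi\in\cC$. The $(j,l)$ term of $S$ is the polar angle of $\bx_l-\bx_j$, taken in $[-\pi/2,\pi/2]$. It extends continuously to the points of $\overline\Omega$ where $\bx_j\neq\bx_l$. As $\Psi$ vanishes near the remaining points, $f$ is continuous on $\overline\Omega$. Now let $X\in F_j$ and $y_j<y_{j+1}$. Because $x_j=x_{j+1}$, applying $\tau_j$ exchanges the positions $\bx_j$ and $\bx_{j+1}$. This leaves $\Psi$ unchanged. It turns the $(j,j+1)$ term of $S$ from $\pi/2$ into $-\pi/2$, and permutes the other terms. Thus $S$ decreases by $\pi$, which is~\eqref{eq:bc}.
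\end{proof}

Since $\cQ_\eps\subset\Sigma$ embeds compactly in $L^2(\Omega)$, the lemma also shows that $\Htwo$ has discrete spectrum.

\section{Proof of the main result}

Set $\mu_k^\eps=\ltwo_k-Ne_\eps$ and $f_k^\eps=T_\eps\Psi_k^\eps$. These are the eigenvalues and eigenfunctions of $K_\eps$.

\medskip

\noindent\emph{Upper bound and compactness.} The isometry $J$ maps $\Qone$ into $\cQ_\eps$, and $q_\eps[J\chi]=\cE[\chi]$ by~\eqref{eq:gap}. The min-max principle gives
\begin{equation}\label{eq:up}
0\leq a[f_k^\eps]+\eps^{-1}b[f_k^\eps]=\mu_k^\eps\leq\lone_k.
\end{equation}
By~\eqref{eq:norm}, $f_k^\eps$ is therefore bounded in $\Sigma$ for $\eps\leq1$. From any sequence $\eps\to0$ we extract, by a diagonal argument, a subsequence along which, for every $k$,
$$
\mu_k^\eps\to\mu_k\leq\lone_k,\qquad f_k^\eps\to f_k\quad\mbox{weakly in }\Sigma\mbox{ and strongly in }L^2(\Omega).
$$
Since $b[f_k^\eps]\leq\eps\lone_k$, the inequality in~\eqref{eq:gap} shows that $f_k=J\psi_k$ for some $\psi_k$. The $\psi_k$ are orthonormal, by the strong convergence. As $f_k\in\Sigma$, they satisfy $\psi_k\in H^1(W)$ and $|X|\psi_k\in L^2(W)$.

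\medskip

\noindent\emph{The hard core.} Condition~\eqref{eq:bc} does not involve $\eps$. It defines a closed, hence weakly closed, linear subspace of $\Sigma$, so it holds for $f_k=\psi_k(X)U_1(Y)$. But $U_1(\tau_jY)=U_1(Y)>0$, and therefore
$$
\left(1-e^{\im\pi\alpha}\right)\psi_k=0\quad\mbox{on each face }F_j.
$$
For $\alpha\in\,]0,2[$ we have $e^{\im\pi\alpha}\neq1$. Thus $\psi_k$ has zero trace on $\partial W$, that is, $\psi_k\in\Qone$.

\medskip

\noindent\emph{Eigenvalues.} Test the eigenvalue equation for $f_k^\eps$ against $J\chi$, with $\chi\in\Qone$. By~\eqref{eq:gap} this gives $a(J\chi,f_k^\eps)=\mu_k^\eps\langle J\chi,f_k^\eps\rangle$, and in the limit
$$
\cE(\chi,\psi_k)=\mu_k\langle\chi,\psi_k\rangle.
$$
So $\psi_1,\ldots,\psi_k$ are orthonormal eigenfunctions of $\Hone$, with eigenvalues $\mu_1\leq\cdots\leq\mu_k$. This forces $\lone_k\leq\mu_k$, whence $\mu_k=\lone_k$. The initial sequence was arbitrary, so~\eqref{eq:ener} follows. Moreover, each eigenspace of $\Hone$ contains as many of the $\psi_k$ as its dimension. Hence $(\psi_k)_k$ is an eigenbasis.

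\medskip

\noindent\emph{Eigenfunctions.} Since $T_\eps$ is unitary,
$$
\norm{\Psi_k^\eps-\psi_kU_\eps}\leq\norm{f_k^\eps-J\psi_k}+\big\lVert\big(1-e^{\im\alpha S(X,\sqrt\eps\,Y)}\big)J\psi_k\big\rVert.
$$
The first term tends to zero along our subsequence. So does the second, by dominated convergence, because $S(X,\sqrt\eps\,Y)\to0$ at every point of $\Omega$. This proves the last assertion of the theorem.

Finally, let $d(\eps)$ be the infimum of $\sum_k2^{-k}\norm{\Psi_k^\eps-\chi_kU_\eps}$ over all eigenbases $(\chi_k)_k$ of $\Hone$. Each norm in this sum is at most $2$, so every sequence $\eps\to0$ has a subsequence along which $d(\eps)\to0$. Hence $d(\eps)\to0$ as $\eps\to0$. Choosing $(\psi_k^\eps)_k$ within $\eps$ of the infimum gives~\eqref{eq:func}, and Theorem~\ref{thm:main} is proved. \hfill$\square$

\medskip

The $H^1$ convergence that is also stated in~\cite[Theorem~1.2]{RouYan2} takes one more line. Along the subsequence,
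$$
q_\eps[f_k^\eps-J\psi_k]=\mu_k^\eps+\lone_k-2\mu_k^\eps\,\mathrm{Re}\,\langle J\psi_k,f_k^\eps\rangle\to0.
$$
Thus $f_k^\eps\to J\psi_k$ strongly in $\Sigma$, and $J^*f_k^\eps\to\psi_k$ in $H^1(W)$.

\section{A bound on the remainder}

This section is a complement, and plays no role in the proof above. The same boundary condition quantifies the $o(1)$ in~\eqref{eq:ener}. Constants $C$ depend only on $N$ and $\alpha$. Note that $K_\eps$ is invertible, since its spectrum is discrete and $q_\eps[f]>0$ for $f\neq0$.

\begin{proposition}[\textbf{Rate of convergence}]\mbox{}\\
For $0<\eps\leq1$ we have $0\leq K_\eps^{-1}-J(\Hone)^{-1}J^*\leq C\sqrt\eps$. Consequently, for every $k\geq1$,
$$
0\leq Ne_\eps+\lone_k-\ltwo_k\leq C\left(\lone_k\right)^2\sqrt\eps.
$$
\end{proposition}

\begin{proof}
Given $g\in L^2(\Omega)$, let $\psi=(\Hone)^{-1}J^*g$ and $f=K_\eps^{-1}g-J\psi\in\cQ_\eps$. Write $f=J\varphi+r$ with $\varphi=J^*f$. Then $\norm{\nabla_Xr}^2\leq\norm{\nabla_Xf}^2\leq q_\eps[f]$, and $\norm{r}^2\leq\eps\,q_\eps[f]$ by~\eqref{eq:gap}. Condition~\eqref{eq:bc} becomes
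$$
\left(1-e^{\im\pi\alpha}\right)\varphi(X)U_1(Y)=e^{\im\pi\alpha}r(X,\tau_jY)-r(X,Y).
$$
Taking squared moduli, integrating and summing over $j$, we find
\begin{equation}\label{eq:trace}
\norm{\varphi}^2_{L^2(\partial W)}\leq C\norm{r}^2_{L^2(\partial\Omega)}\leq C\norm{r}\,\norm{\nabla_Xr}\leq C\sqrt\eps\,q_\eps[f].
\end{equation}
The middle inequality is the divergence theorem in $X$ for the field $|r|^2v$, where $v=(1,2,\ldots,N)$ has outward normal component $-1/\sqrt2$ on every face.

Next, $q_\eps(J\psi,f)=\langle J\psi,g\rangle-\cE[\psi]=0$. It follows that $q_\eps[f]=\langle g,f\rangle$ and, by~\eqref{eq:gap}, that $\cE(\psi,\varphi)=0$. Antisymmetric extension from $W$ identifies $\Hone$ with the harmonic oscillator acting on antisymmetric functions on $\R^N$~\cite{Gir}, whose domain embeds in $H^2(\R^N)$. Hence $\norm{\partial_n\psi}_{L^2(\partial W)}\leq C\norm{\psi}_{H^2(W)}\leq C\norm{g}$, and Green's formula gives
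$$
0=\cE(\psi,\varphi)=\langle g,J\varphi\rangle+\int_{\partial W}\overline{\partial_n\psi}\,\varphi.
$$
Together with~\eqref{eq:trace}, this yields
$$
q_\eps[f]=\langle g,f\rangle=\langle g,r\rangle-\int_{\partial W}\overline{\partial_n\psi}\,\varphi\leq C\eps^{1/4}\norm{g}\,q_\eps[f]^{1/2}.
$$
Thus $0\leq\langle g,f\rangle\leq C\sqrt\eps\,\norm{g}^2$, which is the operator bound. The min-max principle for compact operators now gives $0\leq1/\mu_k^\eps-1/\lone_k\leq C\sqrt\eps$. It remains to multiply by $\mu_k^\eps\lone_k\leq(\lone_k)^2$.
\end{proof}

\section{Conclusions}

When anyons are labeled by their order along a wave-guide, the statistics parameter enters only the boundary condition~\eqref{eq:bc}, and the confinement appears as the large coupling in $a+b/\eps$. This coupling selects a transverse state that is symmetric under exchange, whereas the boundary condition demands the phase $e^{\im\pi\alpha}$. The two are compatible only if the wave-function vanishes at collisions, which is why every $\alpha\in\,]0,2[$ has the same limit.

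The corrections to the energies are at most of the order of the width $\sqrt\eps$. This agrees with the Lieb-Liniger coupling of order $\eps^{-1/2}$ conjectured by Sen~\cite{Sen}. We have not determined the coefficient of this correction.

\end{document}
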